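# The Faber–Krahn problem for the normalized p-Laplacian and for Pucci's operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether balls minimize the principal eigenvalue of the normalized $p$-Laplacian among domains of given volume in $\mathbb R^n$. They do for every $p>2$, and we prove this in sharp quantitative form. They do not for $1<p<2n/(n+1)$. Both results rest on the fictitious dimension of Parviainen and Vázquez. We also disprove the Faber–Krahn inequality for both Pucci operators with large ellipticity ratio, and prove it for the planar minimal operator with ratio at most $4$.

## 1. The problem and the results

Throughout, $n\ge2$, and a *domain* is a bounded connected open set with smooth boundary. We write $\Omega^*$ for a ball with the volume of $\Omega$, and put $\omega=|B_1|$, $\sigma=n\omega$. The Fraenkel asymmetry $\alpha(\Omega)$ is the minimum of $|\Omega\triangle B|/|\Omega|$ over balls $B$ with $|B|=|\Omega|$.

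For $1<p<\infty$ let
$$\Delta_p^Nu=\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}.$$
Its principal eigenvalue is
$$\lambda_p(\Omega)=\sup\{\lambda:\ \exists\, v\in C(\Omega),\ v>0,\ \Delta_p^Nv+\lambda v\le0\text{ in the viscosity sense}\}.$$
The operator is not variational for $p\neq2$, so the classical proof by rearranging a Rayleigh quotient is unavailable. Crasta, Fragalà and Kawohl [8] state as an open problem whether
$$\lambda_p(\Omega)\ge\lambda_p(\Omega^*).\tag{FK}$$

The same question arises for Pucci's operators with ellipticity ratio $\theta\ge1$,
$$\mathcal M^+(X)=\sup_{I\le a\le\theta I}\operatorname{tr}(aX),\qquad \mathcal M^-(X)=\inf_{I\le a\le\theta I}\operatorname{tr}(aX).$$
Their principal eigenvalues $\mu^\pm(\Omega)$ are defined in the same way.

### Previously known results

The following account is from memory.

- For $p=2$, (FK) is the Faber–Krahn theorem. Its sharp quantitative form is due to Brasco, De Philippis and Velichkov [5].
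- The eigenvalue of a ball was computed by Kawohl, Krömer and Kurtz [10].
- For $p\ne2$, the best volume bound I know is the non-sharp one in [8]. In our normalization it has the form
$$\lambda_p(\Omega)|\Omega|^{2/n}\ge c_n\min\{p-1,(p-1)^{-1}\}.$$
- The Brunn–Minkowski inequality of Crasta and Fragalà [7] compares a convex set with the ball of equal mean width. This is weaker than (FK).
- For $\mathcal M^+$, Birindelli and Leoni [4] proved that the most symmetric set is optimal within an explicit planar family. Reversed inequalities are known for the degenerate truncated Laplacian [3].

I know of no earlier proof or disproof of (FK) for any $p\in(1,\infty)\setminus\{2\}$, or of its Pucci analogues for any $\theta>1$.

### New results

**Theorem 1.** Let $2<p<\infty$. There is $c=c(n,p)>0$ such that every domain satisfies
$$\lambda_p(\Omega)\ge\big(1+c\,\alpha(\Omega)^2\big)\lambda_p(\Omega^*).$$
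Thus (FK) holds, with equality only for balls. The exponent $2$ cannot be lowered.

**Theorem 2.**

(a) Some spherical shell violates (FK) if and only if $1<p<2n/(n+1)$.

(b) There are $c_n,C_n>0$ such that, for $1<p\le2$,
$$c_n(p-1)^{\frac2n-1}\le\inf_\Omega\lambda_p(\Omega)|\Omega|^{2/n}\le C_n(p-1)^{\frac2n-1}.$$
Since $\lambda_p(B_1)\ge (n-1)^2/(4(p-1))$, balls miss the infimum by an unbounded factor as $p\to1$.

**Theorem 3.**

(a) If $n=2$ and $1\le\theta\le4$, then $\mu^-(\Omega)\ge\mu^-(\Omega^*)$ for every domain.

(b) In every dimension and for both signs, $\inf_\Omega\mu^\pm(\Omega)/\mu^\pm(\Omega^*)\to0$ as $\theta\to\infty$. For $\mu^+$ this holds even among star-shaped domains.

So both questions have a negative answer as general statements, while (FK) is true on the whole range $p\ge2$. **I do not decide** (FK) for general domains when $2n/(n+1)\le p<2$, nor the Pucci inequalities outside the ranges in Theorem 3.

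### The idea

Parviainen and Vázquez [11] show that radial solutions of equations built on $\Delta_p^N$ solve divergence-form equations in a fictitious dimension. In our case,
$$\Delta_p^N\psi(|x|)=(p-1)\,r^{1-d}(r^{d-1}\psi')',\qquad d=1+\frac{n-1}{p-1}.\tag{1}$$
We extend this to nonradial functions as an inequality. If $d<n$, that is $p>2$, the $n$-dimensional rearrangement of a subsolution satisfies the integrated $d$-dimensional radial inequality.

In the other direction, a central hole of radius $\varepsilon$ saves volume of order $\varepsilon^n$. For $d>2$ it raises the eigenvalue only by its $d$-dimensional capacity, of order $\varepsilon^{d-2}$. The hole is therefore profitable when $d>n+2$, that is $p<2n/(n+1)$.

## 2. Preliminaries

We use the usual viscosity convention: if a test function has zero gradient, the inequality must hold with some unit vector in place of $Du/|Du|$.

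Besides textbook facts, we use three published results.

**(Q1)** On every domain there is $u\in C(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, with $-\Delta_p^Nu=\lambda_p(\Omega)u$, and $\lambda_p(\Omega)>0$ ([2]; see also [8]). Viscosity solutions of $-\Delta_p^Nu=f$ with bounded continuous $f$ have locally Hölder continuous gradient [1].

**(Q2)** The operator $\mathcal M^-$ likewise has a positive Dirichlet eigenfunction, with eigenvalue $\mu^-(\Omega)>0$ [6]. It lies in $C^2(\Omega)$ by the Evans–Krylov–Caffarelli estimates.

**(Q3)** The torsional rigidity $T(\Omega)=\max_{w\in H^1_0(\Omega)}\int_\Omega(2w-|Dw|^2)$ satisfies
$$1-T(\Omega)/T(\Omega^*)\ge c(n)\,\alpha(\Omega)^2$$
with $c(n)>0$ [5].

Our upper bounds come from the next lemma. Its proof uses a translation device that is standard for singular equations.

**Lemma 4.** Let $E\Subset\Omega$ be open and nonempty. Let $\psi\in C(\overline E)\cap C^2(E)$ be positive in $E$ and zero on $\partial E$. Suppose that $\kappa\ge0$ and $\Delta_p^N\psi+\kappa\psi\ge0$ wherever $D\psi\ne0$. Then $\lambda_p(\Omega)\le\kappa$. The same holds for $\mathcal M^\pm$ and $\mu^\pm$.

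*Proof.* Suppose $v>0$ is a supersolution for some $\lambda>\kappa$. For small $y\in\mathbb R^n$ let
$$m(y)=\max_{z\in\overline E}\frac{\psi(z)}{v(z-y)},$$
attained at $z_y$. These points stay in a compact subset of $E$.

The function $\psi(\cdot+y)/m(y)$ touches $v$ from below at $z_y-y$. Since $\lambda>\kappa$, this forces $D\psi(z_y)=0$. Hence, for $y'$ near $y$,
$$m(y')\ge\frac{\psi(z_y+y'-y)}{v(z_y-y)}\ge m(y)-C|y'-y|^2.$$
Exchanging $y$ and $y'$ shows that $m$ is constant near $0$. Thus $v(z_0-y)\ge\psi(z_0)/m(0)=v(z_0)$, so $v$ has a local minimum at $z_0$. Testing with a constant gives $\lambda v(z_0)\le0$, a contradiction. ∎

If $s\overline\Omega\subset\Omega$ for all $0<s<1$, we call $\Omega$ strictly star-shaped. By scaling, Lemma 4 then also holds with $E=\Omega$.

Put $\nu=d/2-1$, and let $j$ be the first positive zero of the Bessel function $J_\nu$. Let $\phi(r)$ be the multiple of $r^{-\nu}J_\nu(jr)$ with $\phi(0)=1$. Then $\phi(1)=0$ and
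$$-\phi'(r)=j^2r^{1-d}\int_0^r\phi(s)s^{d-1}ds.\tag{2}$$
Let $A_{a,b}=\{a<|x|<b\}$ and
$$\Lambda(a,b)=\inf_{0\neq\psi\in C_c^\infty(a,b)}\frac{\int\psi'^2r^{d-1}dr}{\int\psi^2r^{d-1}dr}.$$
For $0<a<b$ we have
$$\lambda_p(B_R)=(p-1)j^2/R^2,\qquad\lambda_p(A_{a,b})=(p-1)\Lambda(a,b).\tag{3}$$
Indeed, by (1) the positive one-dimensional eigenfunctions give viscosity supersolutions. At a critical point one uses the radial unit vector, or any unit vector at the origin. This proves "$\ge$". Lemma 4, applied to slightly smaller balls and shells, proves "$\le$".

## 3. Symmetrization into the fictitious dimension

In this section $p>2$, $|\Omega|=\omega$, and $f:[0,\infty)\to[0,\infty)$ is continuous. The function $u\in C(\overline\Omega)\cap C^1(\Omega)$ is positive in $\Omega$, vanishes on $\partial\Omega$, and satisfies $-\Delta_p^Nu\le f(u)$ in the viscosity sense.

The first step is a known argument [9, 1], included for completeness.

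**Lemma 5.** For every Lipschitz $\eta\ge0$ with compact support in $\Omega$,
$$\int|Du|^{p-2}Du\cdot D\eta\le\int f(u)|Du|^{p-2}\eta.$$

*Proof.* The function $u^\varepsilon(x)=\max_{y\in\overline\Omega}\big(u(y)-|x-y|^2/(2\varepsilon)\big)$ is semiconvex, hence twice differentiable almost everywhere. At such a point $x$ near $\operatorname{supp}\eta$, its second-order jet is a superjet of $u$ at a maximizer $y$, and $|x-y|\le C\sqrt\varepsilon$. Therefore
$$Du^\varepsilon(x)=Du(y),\qquad-\Delta_pu^\varepsilon(x)\le f(u(y))|Du(y)|^{p-2}.$$
Here $\Delta_pw=|Dw|^{p-2}\Delta_p^Nw$, read as $0$ where $Dw=0$. For smooth $w$ this equals $\operatorname{div}(|Dw|^{p-2}Dw)$.

The mollifications $w_k$ of $u^\varepsilon$ have locally bounded gradients and satisfy $D^2w_k\ge-I/\varepsilon$. Thus $-\Delta_pw_k\le C_\varepsilon$ on $\operatorname{supp}\eta$. Their first and second derivatives converge almost everywhere to those of $u^\varepsilon$. Integration by parts and Fatou's lemma give
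$$\int|Du^\varepsilon|^{p-2}Du^\varepsilon\cdot D\eta\le\int(-\Delta_pu^\varepsilon)\eta.$$
Insert the pointwise bound and let $\varepsilon\to0$, using $u\in C^1(\Omega)$. ∎

Let
$$U(r)=\inf\{t\ge0:|\{u>t\}|\le\omega r^n\},\qquad0\le r\le1,$$
be the profile of the Schwarz rearrangement of $u$. The distribution function of $u$ is strictly decreasing on $[0,\max u]$, so $U$ is continuous. Also $U>0$ on $[0,1)$, $U(1)=0$, and
$$|\{u>U(r)\}|\le\omega r^n\le|\{u\ge U(r)\}|.$$

**Proposition 6.** Put
$$G(r)=\frac{r^{1-d}}{p-1}\int_0^rf(U(s))s^{d-1}ds.$$
Then $U$ is Lipschitz and $|U'|\le G$ almost everywhere. Moreover, for every Borel function $b\ge0$,
$$\int_\Omega b(u)|Du|^2dx\le\sigma\int_0^1b(U)\,G^2r^{n-1}dr.\tag{4}$$

*Proof.* Define
$$P(r)=\int_{\{u>U(r)\}}f(u)|Du|^{p-2},\qquad K(r)=\int_{\{u>U(r)\}}|Du|^2.$$
For $0\le r<r'<1$ set
$$S=\{U(r')<u<U(r)\},\qquad \ell=U(r)-U(r').$$
Then $|S|\le\omega(r'^n-r^n)$. Since $Du=0$ almost everywhere on each level set and $p>2$, the increments of $P$ and $K$ are integrals over $S$. Hence both functions are nondecreasing and locally Lipschitz on $[0,1)$. Both vanish at $0$.

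Lemma 5 with $\eta=\min\{(u-U(r'))_+,\ell\}$ gives $\int_S|Du|^p\le\ell P(r')$. By Hölder's inequality,
$$\int_S|Du|^s\le(\ell P(r'))^{s/p}|S|^{1-s/p}\qquad(0<s<p).\tag{5}$$
As in Talenti's method [12], the coarea formula and the isoperimetric inequality give
$$\int_S|Du|\ge\sigma r^{n-1}\ell.\tag{6}$$
Combining (6) with (5) for $s=1$, we get
$$\ell\le P(r')^{1/(p-1)}(\sigma r^{n-1})^{-p/(p-1)}|S|.$$
So $U$ is locally Lipschitz on $(0,1)$, and almost everywhere
$$|U'|\le g:=\Big(\frac{P}{\sigma r^{n-1}}\Big)^{1/(p-1)}.$$

Now divide (5) by $r'-r$ and let $r'\downarrow r$. Since $gP=\sigma r^{n-1}g^p$, the choices $s=p-2$ and $s=2$ yield
$$P'\le\sigma r^{n-1}g^{p-2}f(U),\qquad K'\le\sigma r^{n-1}g^2\qquad\text{a.e.}\tag{7}$$

The fictitious dimension enters through the identity $r^{d-1}g=(P/\sigma)^{1/(p-1)}$. Where $P>0$, (7) gives
$$(r^{d-1}g)'=\frac{r^{d-1}g}{p-1}\,\frac{P'}P\le\frac{r^{d-1}f(U)}{p-1}.$$
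Integrating from the last zero of $P$ shows that $g\le G$. As $G$ is bounded, $U$ is Lipschitz on $[0,1]$.

Finally, the image of the measure $|Du|^2dx$ under $u$ equals the image of $K'(r)\,dr$ under $U$, because they agree on every interval $(t,\infty)$ with $t>0$. Now (4) follows from (7). ∎

For example, $f\equiv1$ gives the sharp bound $U(r)\le(1-r^2)/(2(n+p-2))$ for the normalized torsion problem.

## 4. Proof of Theorem 1

Scale so that $|\Omega|=\omega$. Let $u$ be the eigenfunction from (Q1), and put $L=\lambda_p(\Omega)/(p-1)$. Proposition 6 applies with
$$G(r)=Lr^{1-d}\int_0^rU(s)s^{d-1}ds.$$
Define $\delta=1-|U'|/G$, so that $0\le\delta\le1$ almost everywhere.

**Step 1: the inequality.** Integrating by parts and using (2) and $U(1)=\phi(1)=0$, we find
$$\int_0^1G|\phi'|r^{d-1}=L\int_0^1U\phi\, r^{d-1},\qquad\int_0^1|U'||\phi'|r^{d-1}=j^2\int_0^1U\phi\, r^{d-1}.$$
Therefore
$$\int_0^1\delta\,G|\phi'|r^{d-1}dr=(L-j^2)\int_0^1U\phi\, r^{d-1}dr.\tag{8}$$
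Thus $L\ge j^2$, which is (FK) by (3).

**Step 2: control of $\delta$.** The quotient $G(r)/r=L\int_0^1U(rs)s^{d-1}ds$ is nonincreasing, so $G(r)\ge rG(1)$. Likewise $|\phi'(r)|\ge r|\phi'(1)|$. Also $\int_0^1 U\phi\, r^{d-1}\le G(1)/L$. Since $d\le n$, (8) gives
$$\int_0^1\delta\, r^{n+1}dr\le\int_0^1\delta\, r^{d+1}dr\le\frac{1-j^2/L}{|\phi'(1)|}.\tag{9}$$

**Step 3: transfer to the torsional rigidity.** The plan of reducing stability to torsion comes from [5], where it relies on the Kohler-Jobin inequality. Here we construct a competitor for $T(\Omega)$ directly.

If $U^{-1}(t)$ is a single point $r\in(0,1)$, put $\beta(t)=r/(nG(r))$. Otherwise put $\beta(t)=0$. This is a bounded Borel function. It satisfies $\beta(U(r))\le r/(nG(r))$, with equality whenever $U'(r)$ exists and is nonzero.

By (4) with $b=1$ and the boundary condition, $u\in H_0^1(\Omega)$. Hence $w=\int_0^u\beta(t)\,dt$ belongs to $H_0^1(\Omega)$. By (4) with $b=\beta^2$,
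$$\int_\Omega|Dw|^2\le\frac\sigma{n^2}\int_0^1r^{n+1}dr.$$
By equimeasurability and integration by parts,
$$\int_\Omega w=\omega\int_0^1\beta(U)|U'|r^ndr=\frac\sigma{n^2}\int_0^1(1-\delta)r^{n+1}dr.$$
Since $T(B_1)=\sigma/(n^2(n+2))$, it follows that
$$\frac{T(\Omega)}{T(B_1)}\ge1-2(n+2)\int_0^1\delta\, r^{n+1}dr.$$
Together with (9), this proves
$$1-\frac{\lambda_p(\Omega^*)}{\lambda_p(\Omega)}\ \ge\ \frac{|\phi'(1)|}{2(n+2)}\Big(1-\frac{T(\Omega)}{T(\Omega^*)}\Big).$$
Now (Q3) gives the inequality of Theorem 1.

**Step 4: the exponent is optimal.** Put $\lambda=\lambda_p(B_1)$. Let $H\ne0$ be a spherical harmonic of degree $k\ge2$, and define
$$\gamma=\Big(\nu^2+\frac{k(k+n-2)}{p-1}\Big)^{1/2},\qquad h(x)=r^{-\nu}J_\gamma(jr)H(x/r).$$
Fix $k$ so large that $\gamma>\max\{\nu+2,j\}$. Then $h\in C^2$, $|Dh|\le Cr$ locally, and $J_\gamma(j)\neq0$. Bessel's equation gives
$$\Delta h+(p-2)h_{rr}+\lambda h=0.$$

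Work in a ball slightly larger than $B_1$ on which $-\phi'\ge cr$. Let $\psi=\phi+\varepsilon h+C_1\varepsilon^2$. For $x\ne0$ we have $D\psi/|D\psi|=-x/r+O(\varepsilon)$, uniformly. Because $x/r$ is an eigenvector of $D^2\phi$,
$$\Delta_p^N\psi=\Delta\psi+(p-2)\psi_{rr}+O(\varepsilon^2)=-\lambda(\phi+\varepsilon h)+O(\varepsilon^2).$$
The error does not depend on $C_1$. So $\Delta_p^N\psi+\lambda\psi\ge0$ for a suitable fixed $C_1$.

For small $\varepsilon>0$, the set $\Omega_\varepsilon=\{\psi>0\}$ is a strictly star-shaped domain. Its boundary is $r=1+c_1\varepsilon H+O(\varepsilon^2)$ with $c_1\ne0$. Lemma 4 gives $\lambda_p(\Omega_\varepsilon)\le\lambda$. Since $H$ has mean zero, $|\Omega_\varepsilon|=\omega+O(\varepsilon^2)$. Hence
$$\lambda_p(\Omega_\varepsilon)/\lambda_p(\Omega_\varepsilon^*)\le1+C\varepsilon^2.$$

A ball realizing $\alpha(\Omega_\varepsilon)$ has centre $x_\varepsilon=O(\varepsilon)$. Its symmetric difference with $\Omega_\varepsilon$ has volume
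$$\int_{S^{n-1}}|c_1\varepsilon H(\xi)-x_\varepsilon\cdot\xi|\,d\xi+O(\varepsilon^2)\ge c\varepsilon,$$
because $H$ is not the restriction of a linear function. So no exponent below $2$ is possible. ∎

## 5. Proof of Theorem 2

We use the Liouville substitution $y=r^{(d-1)/2}\psi$. It turns the quotient defining $\Lambda(a,b)$ into
$$\int\Big(y'^2+\frac{(d-1)(d-3)}{4r^2}y^2\Big)dr\Big/\int y^2dr.\tag{10}$$

**Part (a): failure for $p<2n/(n+1)$.** In this range $d-2>n$. Let $\chi$ equal $0$ on $[0,\varepsilon]$, equal $1$ on $[2\varepsilon,1]$, and be affine in between. Replacing $\phi$ by $\chi\phi\in H^1_0(\varepsilon,1)$ changes $\int\phi'^2r^{d-1}$ by $O(\varepsilon^{d-2})$ and $\int\phi^2r^{d-1}$ by $O(\varepsilon^d)$. Thus $\Lambda(\varepsilon,1)\le j^2(1+C\varepsilon^{d-2})$. By (3),
$$\frac{\lambda_p(A_{\varepsilon,1})}{\lambda_p(A_{\varepsilon,1}^*)}\le(1+C\varepsilon^{d-2})(1-\varepsilon^n)^{2/n}<1$$
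for all small $\varepsilon$.

**Part (a): no shell violates (FK) for $p\ge2n/(n+1)$.** Now $m:=\max\{1,d-2\}\le n$. We claim that
$$\Lambda(a,1)\ge\Lambda\big(0,(1-a^m)^{1/m}\big).\tag{11}$$

If $d\le3$, the potential in (10) is nondecreasing in $r$. Translating $y$ to the left by $a$ does not increase the quotient, which proves (11).

If $d>3$, use instead $\tau=r^m$ and $y=\tau\psi$. The quotient becomes
$$m^2\int y_\tau^2\,d\tau\Big/\int\tau^{2/m-2}y^2d\tau.$$
The weight is decreasing, so translating $y$ to the left by $a^m$ proves (11).

Since $\phi(\cdot/b)$ is a positive solution on $(0,b)$, we have $\Lambda(0,b)\ge j^2/b^2$. Moreover $(1-a^m)^{1/m}\le(1-a^n)^{1/n}$. Hence $\Lambda(a,1)\ge j^2(1-a^n)^{-2/n}$, which is (FK) for $A_{a,1}$. Scaling covers all shells.

**Part (b): the upper bound.** Take the shell $A_{1,p}$ and $y=\sin\big(\pi(r-1)/(p-1)\big)$ in (10). This gives
$$\lambda_p(A_{1,p})\le\frac{\pi^2+(n-1)^2/4}{p-1}.$$
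Also $|A_{1,p}|\le2^n\omega(p-1)$ for $p\le2$. The upper bound follows.

**Part (b): the lower bound.** We follow the Alexandrov–Bakelman–Pucci argument of [8], keeping the exact determinant of the coefficient matrix.

Let $u$ be the eigenfunction and $\lambda=\lambda_p(\Omega)$. On $\{Du\ne0\}$, the function $u$ solves a linear uniformly elliptic equation with the locally Hölder coefficient matrix
$$a=I+(p-2)\frac{Du\otimes Du}{|Du|^2},\qquad\det a=p-1.$$
So $u$ is $C^2$ there by Schauder theory. On this set $v=-\log u$ satisfies
$$\operatorname{tr}(aD^2v)=\lambda+(p-1)|Dv|^2.$$

For each $\xi\ne0$, the function $v-\xi\cdot x$ has an interior minimum. Thus $Dv$ maps $\Gamma=\{Dv\ne0,\ D^2v\ge0\}$ onto $\mathbb R^n\setminus\{0\}$. On $\Gamma$, the arithmetic–geometric mean inequality gives
$$(p-1)\det D^2v\le n^{-n}\big(\lambda+(p-1)|Dv|^2\big)^n.$$
By the area formula,
$$\frac{|\Omega|}{n^n(p-1)}\ge\int_{\mathbb R^n}\frac{d\xi}{(\lambda+(p-1)|\xi|^2)^n}=\frac{\pi^{n/2}\,\Gamma(n/2)}{\Gamma(n)\,(\lambda(p-1))^{n/2}}.$$
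This is the lower bound, with $c_n=n^2\pi\,(\Gamma(n/2)/\Gamma(n))^{2/n}$.

**Part (b): the ball.** By the Cauchy–Schwarz inequality,
$$d\int_0^1\phi^2r^{d-1}=-2\int_0^1\phi\phi'r^d\le2j\int_0^1\phi^2r^{d-1}.$$
So $j\ge d/2$, and
$$\lambda_p(B_1)\ge\frac{(n-1)^2}{4(p-1)}.\tag{12}$$
This completes the proof. ∎

## 6. Proof of Theorem 3

### 6.1. The planar inequality for $\mu^-$

Dilate so that $\mu^-(\Omega)=\theta$, and write $|\Omega|=\pi R^2$. Let $u$ be the eigenfunction from (Q2). Define $U$ on $[0,R]$, and $S$ and $\ell$, as in Section 3. The level sets of $u$ in $\Omega$ are null, since $D^2u=0$ almost everywhere on each of them. So $|\{u>U(r)\}|=\pi r^2$.

Let $\tau$ be the unit tangent to a level curve and $k=-u_{\tau\tau}/|Du|$ its curvature. Using the matrices $\theta I$, $I$ and $I+(\theta-1)\tau\otimes\tau$ in the definition of $\mathcal M^-$, we obtain
$$-\Delta u\le u,\qquad-\Delta u\le\theta u-(\theta-1)k_+|Du|.\tag{13}$$
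The last term is read as $0$ at critical points.

By Sard's theorem, almost every level set is a finite union of $C^2$ Jordan curves. An outermost one has total curvature $2\pi$. The coarea formula therefore gives $\int_Sk_+|Du|\ge2\pi\ell$.

Put
$$Y(r)=\frac1{2\pi}\int_{\{u>U(r)\}}(-\Delta u).$$
This function is locally Lipschitz on $[0,R)$, and $Y=O(r^2)$ at $0$. At regular levels, $2\pi Y(r)=\int_{\{u=U(r)\}}|Du|$. Hence $Y\ge0$ and $\int_S|Du|^2\le2\pi\ell\max_{[r,r']}Y$.

Combining this with (6) and the Cauchy–Schwarz inequality shows that $U$ is locally Lipschitz on $(0,R)$ and gives the first inequality below. Integrating (13) over $S$ gives the other two:
$$|U'|\le Y/r,\qquad Y'\le rU,\qquad Y'\le\theta rU-(\theta-1)|U'|.$$
So $z=Y/U$ satisfies, almost everywhere,
$$z'\le r+\frac{z^2}r,\qquad z'\le\theta r+\frac{(z-\theta+1)_+\,z}r.\tag{14}$$

We next construct the radial eigenfunction. Let $r_1=1.84\ldots$ be the first positive zero of $J_0''$. Put $\psi=J_0$ on $[0,r_1]$. Continue $\psi$ in a $C^1$ way, up to its first zero $R_\theta$, by the radial equation in fictitious dimension $\theta+1$:
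$$\psi''+\theta\psi'/r+\theta\psi=0.$$
Both one-sided second derivatives vanish at $r_1$, so $\psi\in C^2$.

The function $Z=-r\psi'/\psi$ satisfies $Z(r_1)=r_1^2$ and
$$Z'=r+\frac{Z^2}r\quad(r<r_1),\qquad Z'=\theta r+\frac{(Z-\theta+1)Z}r\quad(r>r_1).$$
At any $r\ge r_1$ where $Z=r^2$, we have $(Z-r^2)'=r^3-r>0$. Hence
$$Z\ge r^2>3\ge\theta-1\quad\text{on }[r_1,R_\theta).\tag{15}$$
In particular $\psi'<0\le\psi''$ there, while $\psi',\psi''\le0$ on $[0,r_1]$. Thus $\mathcal M^-(D^2\psi)=-\theta\psi$, and Lemma 4 gives $\mu^-(B_{R_\theta})\le\theta$.

By (14), (15) and Gronwall's lemma, $z\le Z$ on $(0,\min\{R,R_\theta\})$. There is no difficulty at $0$, since $z$ and $Z$ are $O(r^2)$. If $R<R_\theta$, then $|U'|/U\le Z/r$ would be bounded on $(0,R)$, contradicting $U(R)=0$. Hence $R\ge R_\theta$, and $\mu^-(\Omega^*)\le\theta=\mu^-(\Omega)$. This proves (a).

### 6.2. Failure for $\mu^-$

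Take $p=1+1/\theta$. For a unit vector $e$, the matrix $\theta(I+(p-2)e\otimes e)$ has eigenvalues $1$ and $\theta$. So $\mathcal M^-(D^2\phi)\le-\theta\lambda_p(B_1)\phi$, and (12) gives
$$\mu^-(B_1)\ge\theta^2(n-1)^2/4.$$

On the shell $1<r<1+\theta^{-1/2}$, let $\psi=s^2$ with $s=\sin(\pi\sqrt\theta\,(r-1))$. Then $\psi''=2s'^2-2\pi^2\theta s^2$. By superadditivity of $\mathcal M^-$,
$$\mathcal M^-(D^2\psi)\ge2s'^2-2\pi^2\theta^2s^2-2\theta(n-1)|ss'|\ge-\theta^2\Big(2\pi^2+\frac{(n-1)^2}2\Big)\psi.$$
By Lemma 4, a slightly larger shell $\Omega$ has $\mu^-(\Omega)\le C\theta^2$ and $|\Omega|\le C\theta^{-1/2}$. Thus $\mu^-(\Omega)/\mu^-(\Omega^*)\le C\theta^{-1/n}$, which tends to $0$.

### 6.3. Failure for $\mu^+$

The supersolution $1-|x|^2$ gives $\mu^+(B_1)\ge2n$ for every $\theta$. Define
$$V(x)=(x_1\cdots x_n)^2+\sum_{i=1}^nq(x_i),\qquad q(t)=(1+t^2)^{1/4}.$$
This function is coercive, and $x\cdot DV>0$ for $x\ne0$. So $\Omega_N=\{V<N\}$ is a strictly star-shaped domain for $N>n$.

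Given $x$, choose $i$ with $|x_i|$ maximal, choose $k\ne i$, and put $\xi=x_ie_i-x_ke_k$. Along $x+t\xi$, the product term of $V$ is multiplied by $(1-t^2)^2$. Hence
$$\langle D^2V\xi,\xi\rangle=-4(x_1\cdots x_n)^2+x_i^2q''(x_i)+x_k^2q''(x_k).$$
The function $t^2q''(t)$ is bounded above and tends to $-\infty$ as $|t|\to\infty$. So there is $\rho=\rho(n)$ such that $-D^2V$ has a positive eigenvalue whenever $|x|\ge\rho$.

Let $C_0=\max_{|x|\le\rho}(V+|\Delta V|)$, take $N\ge2C_0$, and put $\psi=N-V$. On $B_\rho$,
$$\mathcal M^+(D^2\psi)\ge\Delta\psi\ge-C_0\ge-\frac{2C_0}N\psi.$$
On the compact set $\overline{\Omega_N}\setminus B_\rho$,
$$\mathcal M^+(D^2\psi)\ge\Delta\psi+(\theta-1)\lambda_{\max}(D^2\psi)\ge0$$
once $\theta\ge\theta_0(N)$. Lemma 4 then gives $\mu^+(\Omega_N)\le2C_0/N$.

On $\Omega_N$ we have $|x_i|<N^2$ and $|x_1\cdots x_n|<N^{1/2}$. With $s=1-1/(8n)$, Markov's inequality gives
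$$|\Omega_N|\le N^{s/2}\Big(\int_{-N^2}^{N^2}|t|^{-s}dt\Big)^n\le C(n)N^{3/4}.$$
Therefore, for all $\theta\ge\theta_0(N)$,
$$\frac{\mu^+(\Omega_N)}{\mu^+(\Omega_N^*)}\le C(n)N^{-1+3/(2n)}\le C(n)N^{-1/4}.$$
Since $N$ is arbitrarily large, (b) follows. ∎
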